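\documentclass[final,1p,times,number]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PS}{P_{\mathrm S}}
\newcommand{\ntyp}{n_{\mathrm{typ}}}
\newcommand{\M}{\mathsf M}

\begin{document}
\begin{frontmatter}
\title{Stochastic Web Map: Exact escape law and diffusion on long time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the escape statistics of the deterministic Stochastic Web Map with symmetry $q$, large nonlinearity $K$ and a circular horizon of radius $h$. For every $q\ge3$ and $K\ll h\ll K^{3/2}$, we prove that the survival probability converges to the exit law of planar Brownian motion. This law is independent of $q$, is not exponential, and gives $\ntyp\simeq1.61\,h^2/K^2$. At fixed $h/K$ the random-phase approximation is still asymptotically exact, but the diffusive scaling fails and $q$ reappears. We then show that quasicrystalline symmetry carries the Brownian law to arbitrarily high powers of $K$. For every $A$ and all but finitely many $q$, it holds for $K\ll h\le K^A$ around all horizon centers outside a set of vanishing density.
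\end{abstract}
\end{frontmatter}

\section{Introduction}

Opening a conservative system and timing how long its orbits stay inside is a standard way to measure chaotic transport \cite{Altmann}. The outcome is recorded in the survival probability $\PS(n)$, or in the histogram of escape times. When orbits must travel far before they leave, both are commonly modeled by a diffusion equation with an absorbing boundary \cite{Oliveira}. This description rests on the random-phase, or quasilinear, approximation, which treats successive kicks as independent \cite{Chirikov}. Corrections to it are usually obtained from formal sums over paths in Fourier space \cite{RRW}.

Proofs are scarce, because a smoothly kicked map is not uniformly hyperbolic, however strong the kick. For the standard map, Blumenthal, De Simoi and Zhang proved a central limit theorem for $o(K^{1/4})$ iterations \cite{BDZ}. This is the closest rigorous result that we know. Positive metric entropy at large $K$ was established very recently \cite{OpenAI,Slijepcevic}, but those works concern Lyapunov exponents and give no transport law.

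The Stochastic Web Map (SWM) describes a kicked harmonic oscillator in resonance of order $q$ \cite{Zaslavsky}. Its phase space is crystalline for $q=3,4,6$ and quasicrystalline for the other $q\ge5$. Diffusion in this map has been studied by approximate and numerical methods \cite{LW,DanaAmit}, and in the crystalline cases accelerator modes can make it anomalous \cite{Dana}. Hidalgo-Castro, M\'endez-Berm\'udez and Leonel \cite{HML} recently simulated escape from a disk of radius $h$. At large $K$ they found statistics independent of $q$ and a typical time $\ntyp\propto K^{-2}h^2$. They fitted $\PS$ by an exponential, and attributed deviations at small $h/K$ to a failure of the quasilinear approximation.

Here we prove the universality and the scaling for $K\ll h\ll K^{3/2}$, and determine the universal curve and the prefactor. The curve is not an exponential, and deviations at small $h/K$ occur even with perfectly random phases. Our second theorem reaches times of order $K^{2A-2}$, with $A$ arbitrary, when the symmetry is of high order and the horizon has a typical center. By then an orbit has crossed the non-hyperbolic strips of the map a great many times.

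\section{Model and Scattering Setup}

Let $\alpha=2\pi/q$ with $q\ge3$, and put $\zeta=e^{i\alpha}$, $a=2\cos\alpha$ and $L=K\sin\alpha$. In the variable $z=I+i\theta$, the SWM of Ref.~\cite{HML} is the area-preserving map
\begin{equation}\label{map}
z_{n+1}=\zeta^{-1}(z_n+K\sin\theta_n).
\end{equation}
Set $\theta_{-1}=\mathrm{Im}(\zeta z_0)$. Then $(\theta_{n-1},\theta_n)$ are linear coordinates for $z_n$, and
\begin{equation}\label{rec}
\theta_{n+1}=a\theta_n-\theta_{n-1}-L\sin\theta_n .
\end{equation}
In the rotating frame $w_n=\zeta^nz_n$ the motion is a sum of kicks,
\begin{equation}
w_n=w_0+KW_n,\qquad W_n=\sum_{j<n}\zeta^j\sin\theta_j .
\end{equation}

Fix a compactly supported probability density $p$ of bounded variation, for example the uniform density on a rectangle. Given a center $c\in\mathbb C$, we draw $z_0$ from $p(z-c)$ and denote the ensemble average by $\langle\cdot\rangle$. The escape time and survival probability are
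\[
\tau=\min\{n:|w_n-c|>h\},\qquad \PS(n)=\mathrm{Prob}(\tau>n).
\]
The choice $c=0$ is the setup of Ref.~\cite{HML}. For other $c$ the horizon is carried along by the rotation and returns to the disk around $c$ every $q$ steps. Our estimates involve only the support and total variation of $p$, so by mollification we may take $p\in C^1$.

In the \emph{random-phase model}, with average $\langle\cdot\rangle_{\rm RP}$, the phase $\theta_0$ keeps its law and $\theta_1,\theta_2,\dots$ are independent and uniform modulo $2\pi$.

Let $B_t$ be planar Brownian motion with generator $\nabla^2$, started at $0$, and let $\mathcal T$ be its exit time from the unit disk. With $j_k$ the positive zeros of the Bessel function $J_0$, it is classical \cite{CT} that, for $t,s>0$,
\begin{equation}\label{Phi}
\Phi(t):=\mathrm{Prob}(\mathcal T>t)=\sum_{k\ge1}\frac{2e^{-j_k^2t}}{j_kJ_1(j_k)},\qquad
\mathbb Ee^{-s\mathcal T}=\frac1{J_0(i\sqrt s)} .
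\end{equation}

Throughout, $r=h/K$ and $K$ is large. Constants $C$ may depend on $q$, $p$ and other fixed data, but never on $K$, $h$ or $c$. Decimal values are evaluations of closed formulas, and no simulation is used.

\section{Survival probability and escape frequency}

We measure the distance from the Brownian law, and its upper mean over centers, by
\[
\Delta(c)=\sup_{n\ge0}\Big|\PS(n)-\Phi\Big(\frac{K^2n}{8h^2}\Big)\Big|,\qquad
\M\Delta=\limsup_{R\to\infty}\frac1{\pi R^2}\int_{|c|<R}\Delta(c)\,dc .
\]

\begin{theorem}\label{T1}
Fix $q\ge3$. If $K\to\infty$, $h/K\to\infty$ and $h/K^{3/2}\to0$, then $\sup_c\Delta(c)\to0$.
\end{theorem}

\begin{theorem}\label{T2}
Fix an integer $A\ge2$ and fix $q$ with $\varphi(q)\ge1000A$, where $\varphi$ is Euler's totient. If $K\to\infty$, $h/K\to\infty$ and $h\le K^A$, then $\M\Delta\to0$.
\end{theorem}

The condition in Theorem~\ref{T2} excludes only finitely many $q$ for each $A$. In both theorems we prove more, namely that the whole rescaled orbit converges in law to $B_t$.

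\subsection{Strongly chaotic phase space}

We first show that each new phase is almost uniform given the earlier ones. The argument is an integration by parts along expanding curves, related to the standard pairs of Ref.~\cite{BDZ}. We write $\partial_j$ for the partial derivative of a function of several phases with respect to $\theta_j$.

\begin{lemma}\label{L1}
Add arbitrary constants $\omega_n$ to the right side of \eqref{rec}. Let $(\theta_{-1},\theta_0)$ have a density $p\in C_c^1$, and put $b=1+\|\partial_0p\|_1$. There are functions $1=\chi_0\ge\chi_1\ge\dots\ge0$ of the initial point with the following properties.
\begin{itemize}
\item[(a)] $\langle\chi_n-\chi_{n+1}\rangle\le Cb/K$.
\item[(b)] If $n\ge1$, and $G(\theta_{-1},\dots,\theta_n)$ and $\partial_0G,\dots,\partial_nG$ are bounded by $\epsilon$ along the orbits of the ensemble, then $|\langle\chi_n\partial_nG\rangle|\le Cb\epsilon K^{-1/2}$.
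\end{itemize}
\end{lemma}

\begin{proof}
A prime denotes the total derivative in $\theta_0$ at fixed $\theta_{-1}$. Put
\[
V_j=V(\theta_j)=a-L\cos\theta_j,\qquad \psi_j=\theta_j',\qquad \lambda_j=\psi_{j+1}/\psi_j .
\]
Then $\lambda_0=V_0$, $\lambda_j=V_j-1/\lambda_{j-1}$ and $\lambda_j'=L\psi_j\sin\theta_j+\lambda_{j-1}'/\lambda_{j-1}^2$. Where $|V_j|\ge4$ for all $j<n$, induction gives
\begin{equation}\label{cone}
|\lambda_j|\ge\frac{|V_j|}2,\qquad|\lambda_j'|\le2L|\psi_j|,\qquad
\Big|\frac{\psi_n'}{\psi_n}\Big|\le4L\sum_{j<n}\Big|\frac{\psi_j}{V_j}\Big| .
\end{equation}

Take a smooth $\beta$ with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $Y\ge\Lambda\ge4$ define
\[
\chi_n=\prod_{j<n}\beta(V_j/\Lambda),\qquad\chi_n^Y=\chi_{n-1}\,\beta(V_{n-1}/Y),\qquad
Z_n(Y)=\|(p\chi_n^Y/\psi_n)'\|_1 ,
\]
and let $Z_n=Z_n(\Lambda)$ and $Z_0=\|p'\|_1$. Let $g\ge0$ be a periodic function with mean $\bar g$. It equals $\bar g$ plus the derivative of a function bounded by $C\bar g$, so integration by parts in $\theta_0$ gives
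\begin{equation}\label{dens}
\langle\chi_jg(\theta_j)\rangle\le C\bar g\,(1+Z_j).
\end{equation}

On the support of $\chi_n^Y$ we have $|\psi_n|\ge Y/2$ and $|\psi_{n-1}/\psi_n|\le2/|V_{n-1}|$. For $j<n-1$ we have $|\psi_j/\psi_n|\le2^{4+j-n}/(Y|V_j|)$. Differentiating the $j$th cutoff produces a factor at most $CL|\psi_j/V_j|$, as in \eqref{cone}. Hence, with $g_Y=LV^{-2}\mathbf 1_{|V|\ge Y}$,
\[
Z_n(Y)\le\frac{2b}Y+C\langle\chi_{n-1}g_Y(\theta_{n-1})\rangle+\frac CY\sum_{j<n-1}2^{j-n}\langle\chi_jg_\Lambda(\theta_j)\rangle .
\]
The set $\{|V|\le t\}$ has measure at most $Ct/L$ on the circle, so $\bar g_Y\le C/Y$. If $Z_j\le b$ for all $j<n$, then \eqref{dens} yields
\begin{equation}\label{Z}
Z_n(Y)\le C_0b/Y,
\end{equation}
with $C_0$ independent of $\Lambda$. We fix $\Lambda=\max(4,C_0)$. By induction, $Z_n\le b$ and \eqref{Z} hold for all $n$.

Part (a) is now \eqref{dens} with $g=\mathbf 1_{|V|\le2\Lambda}$. For (b), take $Y=\sqrt L$. By \eqref{dens}, replacing $\chi_n$ by $\chi_n^Y$ costs at most $Cb\epsilon Y/L$. On the support of $\chi_n^Y$,
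\[
\partial_nG=\frac{G'}{\psi_n}-\sum_{0\le j<n}\frac{\psi_j}{\psi_n}\,\partial_jG .
\]
The sum is at most $C\epsilon/Y$. After integration by parts, the first term contributes at most $\epsilon Z_n(Y)$.
\end{proof}

\begin{proposition}\label{P1}
Let $\Psi(\theta_0,\dots,\theta_n)$ be $2\pi$-periodic and $\epsilon$-Lipschitz in each variable, with $|\Psi|\le1$. Then
\[
|\langle\Psi\rangle-\langle\Psi\rangle_{\rm RP}|\le Cn\,(\epsilon K^{-1/2}+K^{-1}).
\]
\end{proposition}

\begin{proof}
We may assume that $\Psi$ is smooth, and we replace the phases one at a time. Let $\Psi_j$ be the uniform average of $\Psi$ over $\theta_{j+1},\dots,\theta_n$. The primitive $G_j=\int_0^{\theta_j}(\Psi_j-\Psi_{j-1})\,d\theta_j$ is periodic. It and its first derivatives are bounded by $C\epsilon$. Apply Lemma~\ref{L1} to each term of
\[
\chi_n\Psi-\Psi_0=\sum_{j=1}^n\big[\chi_j\,\partial_jG_j+(\chi_j-\chi_{j-1})\Psi_{j-1}\big].
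\]
Finally, $\langle1-\chi_n\rangle\le Cn/K$ and $\langle\Psi_0\rangle=\langle\Psi\rangle_{\rm RP}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\sum_{j<q}\zeta^{2j}=0$, the random-phase increments of $W_n$ have covariance $\frac14\mathrm{Id}$ on average over a period. By Donsker's theorem, the path $W_{\lfloor8tr^2\rfloor}/r$, $0\le t\le T$, converges to $B_t$ in that model.

A bounded Lipschitz functional of this path is $C/r$-Lipschitz in each phase. Proposition~\ref{P1} therefore transfers the convergence to the SWM, with an error $C(rK^{-1/2}+r^2/K)\to0$ that is uniform in $c$. Now $|w_0-c|/h\to0$, and $\max_{s\le t}|B_s|$ has a continuous law. Thus $\PS(\lfloor8tr^2\rfloor)\to\Phi(t)$ for each $t$. The convergence is uniform in $t$, because the functions are monotone and $\Phi$ decreases continuously from $1$ to $0$.
\end{proof}

\subsection{Typical iteration time and scaling behavior}

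The typical time of Ref.~\cite{HML} is $\exp\langle\ln\tau\rangle$. Any trapped set of positive probability would make it infinite. We therefore include a maximal run length and set $\ntyp=\exp\langle\ln\min(\tau,8Tr^2)\rangle$.

\begin{corollary}\label{C1}
In the limit of Theorem~\ref{T1}, followed by $T\to\infty$,
\begin{equation}\label{kappa}
\frac{K^2\ntyp}{h^2}\to\kappa=8\exp\int_0^\infty\Big(e^{-s}-\frac1{J_0(i\sqrt s)}\Big)\frac{ds}s\approx1.61 .
\end{equation}
\end{corollary}

\begin{proof}
If $\tau\le n$, then $\max_{j\le n}|W_j|>r/2$. Apply Proposition~\ref{P1} to a $C/r$-Lipschitz function of this maximum that vanishes below $r/4$ and equals $1$ above $r/2$. Using Doob's inequality in the random-phase model, and $r^2\le K$, we get $\mathrm{Prob}(\tau\le n)\le Cn/r^2$. So $\ln\min(\tau/8r^2,T)$ is uniformly integrable, and its mean tends to $\mathbb E\ln\min(\mathcal T,T)$. Now let $T\to\infty$, and use \eqref{Phi} with $\ln t=\int_0^\infty(e^{-s}-e^{-st})\,ds/s$.
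\end{proof}

The deviations in Ref.~\cite{HML} were seen for $h=100$ and $K>30$, that is, for $r<3.4$. The appropriate limit there keeps $r$ fixed.

\begin{corollary}\label{C2}
Fix $r>0$, and suppose that $\theta_0$ is uniform modulo $2\pi$. As $K\to\infty$, $\tau$ converges in law to the exit time $\tau_r$ of the random-phase walk $W_n$ from the disk of radius $r$. Moreover,
\[
2r^2<\mathbb E\tau_r\le2(r+1)^2 .
\]
For $r\ge1$, the event $\tau_r=2$ has positive probability exactly when $r^2<2+2|\cos\alpha|$.
\end{corollary}

\begin{proof}
For $j\ge1$, $|W_j|^2$ is a nonconstant analytic function of the phases, so its random-phase law has no atoms. Convergence follows from Proposition~\ref{P1} at fixed $n$. The process $|W_n|^2-n/2$ is a martingale, so $\mathbb E\tau_r=2\,\mathbb E|W_{\tau_r}|^2$, and $r<|W_{\tau_r}|\le r+1$. Finally, $|W_1|\le1$ and $\max|W_2|^2=2+2|\cos\alpha|$.
\end{proof}

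The Brownian mean is $8r^2\,\mathbb E\mathcal T=2r^2$. The limiting mean exceeds it because the last kick overshoots the horizon. An upward deviation is thus expected at small $r$ even when the phases are perfectly random. The last statement of the corollary shows that the law then depends on $q$.

\subsection{Escape frequency}

In the limits of Corollary~\ref{C1}, the variable $u=\ln(\tau/\ntyp)$ has the limiting density
\begin{equation}
P_{\mathrm E}(u)=2t\sum_{k\ge1}\frac{j_k\,e^{-j_k^2t}}{J_1(j_k)},\qquad t=\frac{\kappa e^u}8 .
\end{equation}
This is the curve onto which the histograms collapse. By \eqref{Phi}, $\mathrm{Var}\,\mathcal T/(\mathbb E\mathcal T)^2=1/2$, whereas an exponential law gives $1$. Only the tail of the limit law is exponential,
\[
\Phi(n/8r^2)\simeq1.60\,e^{-n/\mu},\qquad\mu=8r^2/j_1^2\approx1.38\,r^2 .
\]
Hence $\ntyp/\mu\approx1.17$, which is consistent with the relation $\ntyp\approx\mu$ observed in Ref.~\cite{HML}. A purely exponential law would give $0.56$ for this ratio.

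\subsection{Escape through distant horizons}

We now prove Theorem~\ref{T2}. Lemma~\ref{L1} discards a fraction $C/K$ of the orbits at each step, so it can be used only for short times. The new input is arithmetic: any $\varphi(q)$ consecutive powers of $\zeta$ are linearly independent over $\mathbb Q$.

We first show that a tiny noise does not change the statistics. For the noisy map, we then show that short-wavelength modes die within a bounded number of steps and barely act back on the long ones. Fix $T>0$ and set
\[
N=\lceil8Tr^2\rceil\le CK^{2A-2},\quad\sigma=K^{-24A},\quad m=1000A,\quad\rho=K^{-9/10},\quad\delta=K^{-1/10}.
\]
The noisy map, with average $\langle\cdot\rangle_\sigma$, is
\begin{equation}\label{noisy}
z_{n+1}=\zeta^{-1}(z_n+K\sin\theta_n+\sigma\eta_n),
\end{equation}
where the $\eta_n$ are independent and uniform on $[-1,1]$.

\subsubsection*{A tiny noise is invisible}

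We use the known link between hyperbolicity and the Jacobi matrix of an orbit \cite{AMB}, and the fractional-moment method of Aizenman and Molchanov \cite{AM}.

\begin{lemma}\label{L2}
If $|\Psi|\le1$ and $\Psi(\theta_{-1},\dots,\theta_N)$ is $1$-Lipschitz in the maximum norm, then $\M|\langle\Psi\rangle-\langle\Psi\rangle_\sigma|\le C/K$.
\end{lemma}

\begin{proof}
Let $H$ be the tridiagonal matrix on the sites $0,\dots,N$, with diagonal entries $V_j$ and off-diagonal entries $-1$. Then $\det H=\psi_{N+1}$. Put $\Gamma=H^{-1}$, and let $\gamma$ be its Hilbert--Schmidt norm, with $\gamma=\infty$ if $H$ is singular. We first claim that, for the deterministic map,
\begin{equation}\label{weg}
\M\,\mathrm{Prob}(\gamma>\gamma_0)\le C/K,\qquad\gamma_0=K^{11A}.
\end{equation}

By the Kronecker--Weyl theorem, the numbers $\mathrm{Im}(\zeta^{-j}z_0)$, $0\le j<\varphi(q)$, become independent and uniform modulo $2\pi$ when $z_0$ is uniform in a growing disk. The same holds for the $\theta_j$, since $\theta_j-\mathrm{Im}(\zeta^{-j}z_0)$ is a continuous periodic function of the earlier phases. It also holds for any later block of $\varphi(q)$ phases, because the map preserves area and changes $|z|$ by at most $K$.

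Let $\ell=9A$, and let $\Gamma_J$ be the inverse of the restriction of $H$ to an interval $J$ of at most $2\ell+1$ sites. For $x\le y$ in $J$,
\[
\Gamma_J(x,y)=\Gamma_J(x,x)\prod_{x<j\le y}\Gamma_{J\cap[j,\infty)}(j,j).
\]
The factor with index $j$ has the form $1/(V_j-E)$, where $E$ does not depend on $V_j$. For $j>x$ it involves no site to the left of $j$. The circle average of $|V-E|^{-1/4}$ is at most $CK^{-1/4}$, uniformly in $E$. Integrating over independent uniform $\theta_x,\theta_{x+1},\dots$ in this order gives
\[
\mathbb E|\Gamma_J(x,y)|^{1/4}\le(CK^{-1/4})^{|x-y|+1}.
\]

Call $J$ regular if $\Gamma_J$ exists, its entries have modulus less than $K^\ell$, and those with $|x-y|=\ell$ have modulus less than $1/4$. The irregular phases form a closed set of measure at most $CK^{-\ell/4}$. So the upper mean of the probability that some window $[x-\ell,x+\ell]\cap[0,N]$ is irregular is at most $CNK^{-\ell/4}\le C/K$. If all windows are regular and $Hu=f$, then solving in the window around $x$ gives
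\[
|u_x|\le(2\ell+1)K^\ell\|f\|_\infty+\tfrac12\|u\|_\infty .
\]
Hence $H$ is invertible and $\gamma\le CNK^\ell\le\gamma_0$. This proves \eqref{weg}.

Now fix the sequence $\eta$, and let the noise amplitude $t$ run from $0$ to $\sigma$. Let a dot denote the derivative along $\partial_t+y\,\partial_{\theta_0}$, where $y=-\partial_t\theta_{N+1}/\psi_{N+1}$. This flow keeps $\theta_{-1}$ and $\theta_{N+1}$ fixed. Therefore $\dot\theta=\Gamma\eta\sin\alpha$ and $y=\dot\theta_0$. Differentiating the definition of $y$ gives
\[
y'=-\dot\psi_{N+1}/\psi_{N+1}=-\sum_j\Gamma(j,j)\,L\sin\theta_j\,\dot\theta_j .
\]
Using also $\dot\Gamma=-\Gamma\dot H\Gamma$, we obtain
\[
\|\dot\theta\|_2\le C\gamma\sqrt N,\qquad|y'|\le CK\gamma^2\sqrt N,\qquad|\dot\gamma|\le CK\gamma^3\sqrt N .
\]
Let $\chi=1-\beta(\gamma/\gamma_0)$, and let $F$ be the initial density times $\chi\Psi$. Integrating over initial points,
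\[
\Big|\frac d{dt}\int F\Big|=\Big|\int(\dot F+Fy')\Big|\le CK\gamma_0^2\sqrt N .
\]
So $\langle\chi\Psi\rangle$ changes by at most $C/K$ between $t=0$ and $t=\sigma$. The same is true of $\langle\chi\rangle$. Averaging over $\eta$ gives
\[
|\langle\Psi\rangle-\langle\Psi\rangle_\sigma|\le C/K+2\,\mathrm{Prob}(\gamma>\gamma_0),
\]
and \eqref{weg} completes the proof.
\end{proof}

\subsubsection*{Short waves die quickly}

Let $Pf(z)=\mathbb E[f(z_1)\mid z_0=z]$ for the map \eqref{noisy}. This is a contraction of $L^2(\mathbb C)$. On the plane waves $e_\xi(z)=\exp(i\,\mathrm{Re}(\bar\xi z))$ it acts by
\begin{equation}\label{fourier}
Pe_\xi=\nu(\sigma s)\sum_{k\in\mathbb Z}J_k(Ks)\,e_{\zeta\xi+ik},\qquad s=\mathrm{Re}(\zeta\xi),\quad\nu(x)=\frac{\sin x}x .
\end{equation}
Keeping only $k=0$ gives the operator $\bar P$ of the random-phase walk with the same noise. Let $\Pi$ be the Fourier projection on $|\xi|\le\rho$, and put $Q=1-\Pi$. Since $\rho<1/2$,
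\[
S:=\Pi P\Pi=\bar P\Pi .
\]

Let $\Omega_c$ be the union of the $q$ disks of radius $K^{2A}$ around the points $\zeta^jc$. Put $\mathcal A=(QP)^m\Pi$, and call $c$ \emph{good} if the operator norm satisfies
\begin{equation}\label{good}
\|\mathcal A\,\mathbf 1_{\Omega_c}\|\le K^{-7A}.
\end{equation}
The next proof uses Fourier paths \cite{RRW}. Their squared Bessel weights are familiar from scalar mixing by flows with random phases \cite{Antonsen,HV}. Here the independence comes from the powers of $\zeta$.

\begin{lemma}\label{L3}
The centers that are not good have upper density at most $C/K$.
\end{lemma}

\begin{proof}
Let $\mathbf e_z$ be the point mass at $z$. By Cauchy--Schwarz,
\[
\|\mathcal A\mathbf 1_{\Omega_c}\|^2\le\int_{\Omega_c}\|\mathcal A\mathbf e_z\|^2\,dz .
\]
By \eqref{fourier}, the Fourier transform of $\mathcal A\mathbf e_z$ is a sum over paths $\xi_{j+1}=\zeta\xi_j+ik_j$, $0\le j<m$. The sum converges absolutely in $L^2$, because $|\xi_0|\le\rho$ and
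\begin{equation}\label{bessel}
|J_k(x)|\le\frac{|x/2|^{|k|}}{|k|!}\le\Big|\frac{ex}{2k}\Big|^{|k|}\qquad(k\ne0).
\end{equation}
Each path depends on $z$ only through the factor $e_{-\xi_0}(z)$. Two different paths with the same endpoint have initial frequencies that differ by $i\sum_j(k_j-\tilde k_j)\zeta^{-j-1}$. This is nonzero because $m\le\varphi(q)$. All cross terms therefore vanish in the mean over $z$, and
\begin{equation}\label{diag}
\M\|\mathcal A\mathbf e_z\|^2=\frac1{4\pi^2}\int_{|\xi_0|\le\rho}\mathbb E\Big[\prod_{j<m}\nu(\sigma s_j)^2\,\mathbf 1_{|\xi_{j+1}|>\rho}\Big]d\xi_0 .
\end{equation}
Here $s_j=\mathrm{Re}(\zeta\xi_j)$, and $\mathbb E$ refers to the Markov chain in which $k_j=k$ with probability $J_k(Ks_j)^2$. With $s_{-1}=\mathrm{Re}\,\xi_0$ we have
\[
s_{j+1}=as_j-s_{j-1}-k_j\sin\alpha,\qquad|\xi_j|\le C\max(|s_{j-1}|,|s_j|).
\]

Put $R_j=1+|s_{j-1}|+K|s_j|$ and $x=K|s_j|$. We claim that, given $\xi_j$,
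\begin{equation}\label{conc}
\mathrm{Prob}(|s_{j+1}|\le t)\le C\sqrt{t/R_j}\qquad(t\ge1).
\end{equation}
We may assume $R_j\ge20t$.

Suppose first that $x\ge R_j/20$. The characteristic function of $k_j$ is $\phi(u)=J_0(2x\sin(u/2))$, and $|J_0(y)|\le|y|^{-1/2}$. Esseen's inequality \cite{Esseen} bounds the probability of any interval of length $t$ by $Ct\int_{-1/t}^{1/t}|\phi|$, which is at most $C\sqrt{t/x}$. This gives \eqref{conc}.

If instead $x<R_j/20$, then $|s_{j+1}|\le t$ forces $|k_j|\ge0.8R_j\ge16x$. By \eqref{bessel} this has probability at most $Ce^{-R_j}$, so \eqref{conc} holds again.

We now estimate the conditional mean of $R_{j+1}^{-1/4}$ on the event $|\xi_{j+1}|>\rho$. On the part $|s_{j+1}|\ge1$, use $R_{j+1}\ge K|s_{j+1}|$ and integrate \eqref{conc}. This contributes at most $C(KR_j)^{-1/4}$. The part $|s_{j+1}|<1$ has probability at most $CR_j^{-1/2}$, and $|\xi_{j+1}|>\rho$ implies $R_jR_{j+1}\ge K\rho/C$. Together,
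\[
\mathbb E\big[R_{j+1}^{-1/4}\,\mathbf 1_{|\xi_{j+1}|>\rho}\,\big|\,\xi_j\big]\le CK^{-1/40}R_j^{-1/4}.
\]
The last two damping factors in \eqref{diag} satisfy
\[
\nu(\sigma s_{m-2})^2\,\nu(\sigma s_{m-1})^2\le C(K/\sigma)^{1/4}R_{m-1}^{-1/4}.
\]
Hence \eqref{diag} is at most $C(K/\sigma)^{1/4}K^{-(m-1)/40}\le CK^{1-19A}$. The area of $\Omega_c$ is at most $CK^{4A}$, so $\M\|\mathcal A\mathbf 1_{\Omega_c}\|^2\le CK^{1-15A}$. Markov's inequality bounds the required density by $CK^{1-A}\le C/K$.
\end{proof}

\subsubsection*{Short waves barely act on long waves}

Let $D$ be the Fourier multiplier $\min(1,K|\xi|)$. The next bound gains a factor $D$ on each side, which is what allows it to be summed over diffusive times.

\begin{lemma}\label{L4}
For $u,v$ in the range of $\Pi$ and $1\le j<m$,
\[
\|QPu\|\le C\|Du\|,\qquad|(v,P(QP)^ju)|\le C\delta\,\|Dv\|\,\|Du\| .
\]
\end{lemma}

\begin{proof}
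The first bound follows from \eqref{fourier} and $\sum_{k\ne0}J_k(x)^2\le C\min(1,x^2)$. For the second, regard $\theta=\mathrm{Im}\,z$ and $\theta_{-1}=\mathrm{Im}(\zeta z)$ as functions of $z$. By \eqref{fourier} and its adjoint,
\[
QPu=\sum_{k\ne0}e^{ik\theta}u_k,\qquad QP^*v=\sum_{k\ne0}e^{-ik\theta_{-1}}v_k,
\]
with $u_k,v_k$ in the range of $\Pi$. Use $|J_k(x)|\le\min(1,|x|)$ for $0<|k|\le4K\rho$, and \eqref{bessel} for larger $|k|$. This gives $\sum\|u_k\|\le CK^{1/10}\|Du\|$, and likewise for $v$. Furthermore,
\begin{gather*}
(v,P(QP)^ju)=(QP^*v,(QP)^{j-1}QPu),\\
(QP)^{j-1}=P^{j-1}-\sum_{l=1}^{j-1}(QP)^{j-1-l}\,\Pi P^l .
\end{gather*}
It therefore suffices to prove, for integers $k\ne0$, $k'$ and $0\le l<m$, that
\begin{equation}\label{short}
\|\Pi\,e^{ik'\theta_{-1}}P^le^{ik\theta}\,\Pi\|\le CK^{-3/10}.
\end{equation}

For $l=0$ this operator vanishes, since $|k+k'\zeta^{-1}|\ge\sin\alpha>2\rho$. For $l\ge1$, fix the noise and take $u,v$ in the range of $\Pi$. We must estimate
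\[
\int\overline{v(z_0)}\,e^{ik'\theta_{-1}}\,u(z_l)\,e^{ik\theta_l}\,dz_0 .
\]
Let $v^\sharp(x)$ be the supremum of $|v|+|\nabla v|/\rho$ within distance $C$ of $x$. Define $u^\sharp$ in the same way with distance $CK$.

Split the integral by a partition of unity made of lattice translates of one smooth bump. On the piece around $x$, apply Lemma~\ref{L1} with $G$ equal to the integrand divided by $ik$. Recall that $z_l$ is linear in $(\theta_{l-1},\theta_l)$ and lies within $CK$ of $\zeta^{-l}x$. The derivative $\partial_lG$ differs from the integrand by at most $C\rho\,v^\sharp(x)u^\sharp(\zeta^{-l}x)$. So the piece is at most $CK^{-1/2}v^\sharp(x)\,u^\sharp(\zeta^{-l}x)$.

Each of $u,v$ equals its convolution with $\rho^2\phi_0(\rho\,\cdot)$, for a fixed Schwartz function $\phi_0$. Young's inequality then gives $\|v^\sharp\|\le C\|v\|$ and $\|u^\sharp\|\le C(K\rho)^2\|u\|$. The sum over $x$ is bounded by the corresponding integral after enlarging the distances by a constant. Cauchy--Schwarz and averaging over the noise prove \eqref{short}.
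\end{proof}

\subsubsection*{The diffusion equation}

We eliminate the short waves by the projection method of Zwanzig \cite{Zwanzig}. For a function $f$ on the plane, put $f^{[k]}(z)=f((\zeta^kz-c)/h)$. From now on, norms and inner products refer to the measure $dz/h^2$.

\begin{lemma}\label{L5}
Let $c$ be good, $f,v\in C_c^\infty$ and $1\le n\le N$. For all $k,k'$,
\begin{align}
\|(P^n-\bar P^n)f^{[k]}\|&\le C(\delta+1/r),\label{strong}\\
|(v^{[k']},(P^n-\bar P^n)f^{[k]})|&\le C\delta n/r^2.\label{weak}
\end{align}
\end{lemma}

\begin{proof}
Write $f_n=P^nf^{[k]}$ and $u_n=\Pi f_n$. Then $\|Df_0\|\le C/r$. Since $f$ is smooth and $h\rho\ge K^{1/10}$, we also have $\|Qf_0\|\le CK^{-7A}$. The same bounds hold for $v^{[k']}$.

Iterating $f_n=u_n+QPf_{n-1}$ gives
\[
f_n=\sum_{j=0}^n(QP)^ju_{n-j}+(QP)^nQf_0 .
\]
Each $f_n$ with $n\le N$ is supported in $\Omega_c$, so \eqref{good} controls the terms with $j\ge m$. Hence
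\begin{equation}\label{expand}
f_n=\sum_{0\le j\le\min(n,m-1)}(QP)^ju_{n-j}+O(NK^{-7A}).
\end{equation}
Apply $\Pi P$ and solve the resulting recursion. This yields
\begin{gather}
u_n=S^nu_0+y_n+O(N^2K^{-7A}),\label{duh}\\
y_n=\sum_{l<n}S^{n-1-l}d_l,\qquad d_l=\sum_{1\le j\le\min(l,m-1)}\Pi P(QP)^ju_{l-j}.\notag
\end{gather}
The error in \eqref{duh} is at most $C\delta/r^2$. Put $E_n^2=\sum_{l<n}\|Du_l\|^2$. By Lemma~\ref{L4},
\begin{equation}\label{mem}
\Big(\sum_{l<n}\|D^{-1}d_l\|^2\Big)^{1/2}\le C\delta E_n .
\end{equation}

The operator $S$ acts separately on each circle $|\xi|=\mathrm{const}$. Of any two consecutive numbers $\mathrm{Re}(\zeta^j\xi)$, one has modulus at least $|\xi|/C$. Also $|J_0(x)|\le\exp(-\min(1,x^2)/C)$. So on each circle the norm of $S^n$ is at most $C\exp(-nD^2/C)$. Apply the Cauchy--Schwarz and Young inequalities in time on each circle, and then use \eqref{mem}:
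\[
\|y_n\|+\Big(\sum_{l\le n}\|Dy_l\|^2\Big)^{1/2}\le C\delta E_n .
\]
Inserting this in \eqref{duh} gives $E_n\le C\sqrt n/r+C\delta E_n$. Thus $E_n\le C\sqrt n/r$ for large $K$.

It follows that $\|u_n-S^nu_0\|\le C\delta$ and $\|Du_n\|\le C(\delta+1/r)$. By \eqref{expand} and the first bound of Lemma~\ref{L4}, $\|Qf_n\|\le C(\delta+1/r)$. This proves \eqref{strong}. Finally, $D$ commutes with $S$, so
\[
|(v^{[k']},y_n)|\le\|Dv^{[k']}\|\sum_{l<n}\|D^{-1}d_l\|\le C\delta n/r^2 .
\]
Together with \eqref{duh} and $\|Qv^{[k']}\|\le CK^{-7A}$, this proves \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take any sequence of parameters as in the theorem, and any sequence of good centers. Let $X(t)=(w_{8tr^2}-c)/h$, $0\le t\le T$, be the linearly interpolated noisy orbit. Let $\mathbb P_x$ be its law when $z_0=c+hx$, and let $\mathbb B_x$ be the law of $x+B_t$.

\emph{Finite-dimensional distributions.} If $n/8r^2\to t$, then for each fixed $\xi$
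\[
\prod_{j=1}^n\nu\big(\sigma\,\mathrm{Re}(\zeta^j\xi)/h\big)\,J_0\big(\mathrm{Re}(\zeta^j\xi)/r\big)\to e^{-t|\xi|^2}.
\]
With \eqref{strong}, this gives
\[
\|P^nf^{[k+n]}-(e^{t\nabla^2}f)^{[k]}\|\to0 .
\]
Since $P$ is a contraction, the limit extends from $f\in C_c^\infty$ to all $f\in L^2$. By the Markov property, for test functions $f_1,\dots,f_l\in C_c^\infty$, the $\mathbb P_x$-expectation of $\prod_jf_j(X(t_j))$ converges in $L^2(dx)$ to its $\mathbb B_x$-expectation.

\emph{Tightness.} For real $f\in C_c^\infty$ put $Y_n=f^{[n]}(z_n)$. Expand $(Y_{k+n}-Y_k)^4$ and integrate over the starting point. Area is invariant, so the two pure terms are the same for $P$ and for $\bar P$. By \eqref{weak}, the three mixed terms differ by at most $C\delta n/N$. For the random-phase walk, the total is at most $C\|\nabla f\|_4^4(n/N)^2$. Hence
\[
\int\mathbb E_x|Y_{k+n}-Y_k|^4\,dx\le C\big[(n/N)^2+\delta n/N\big].
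\]
The largest increment over the dyadic blocks of length $2^j$ therefore has $L^4$ norm at most $C(2^j/N+\delta)^{1/4}$. An interval of length at most $\vartheta N$ is a union of at most two blocks of each length $2^j\le\vartheta N$. So the largest increment over all such intervals has norm at most
\[
C(\vartheta^{1/4}+\delta^{1/4}\ln N).
\]
The second term tends to zero, because $N\le CK^{2A}$.

Thus $f(X)$ is tight when $x$ is uniform in the unit disk, and it converges in law to $f(x+B)$. Choose $f$ equal to $1$ on a large disk. With probability close to one, $f(X)>1/2$ throughout $[0,T]$. On that event $X$ is the quotient of the tight processes $Xf(X)$ and $f(X)$. So $X$ is tight.

\emph{Back to the deterministic ensemble.} For any measurable functions $g_K$ with $|g_K|\le1$, consider the signed measures
\[
\int_{|x|<1}g_K(x)\,(\mathbb P_x-\mathbb B_x)\,dx .
\]
They are bounded and tight, and their finite-dimensional distributions tend to zero. Hence they tend weakly to zero.

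Let $\Psi$ be a bounded Lipschitz functional of the displacement $X-X(0)$. Let $e(z)$ be its expectation for the noisy orbit started at $z$, minus $\mathbb E\Psi(B)$. This function does not depend on $c$. Choosing $g_K(x)=\mathrm{sign}\,e(c+hx)$, we find
\[
\int_{|x|<1}|e(c+hx)|\,dx\to0 ,
\]
uniformly over good centers, since the sequence of centers was arbitrary.

The upper mean of a bounded function is unchanged by convolution with a compactly supported probability density. Lemma~\ref{L3} therefore gives $\M|e|\to0$, and then $\M|\langle\Psi\rangle_\sigma-\mathbb E\Psi(B)|\to0$. By Lemma~\ref{L2},
\[
\M|\langle\Psi\rangle-\mathbb E\Psi(B)|\to0 .
\]
As in Theorem~\ref{T1}, monotonicity and continuity bound $\Delta(c)$ by a sum of finitely many such differences plus an arbitrarily small constant. Thus $\M\Delta\to0$.
\end{proof}

\section{Conclusions}

We have derived the escape law of the strongly kicked SWM from the deterministic dynamics. For every $q\ge3$ and $K\ll h\ll K^{3/2}$, the survival probability converges to the Bessel series \eqref{Phi}, and $\ntyp\simeq\kappa h^2/K^2$ with $\kappa$ given by \eqref{kappa}. This proves the universality reported in Ref.~\cite{HML} in that range and replaces the exponential fit. At fixed $h/K$ the limit is a discrete walk that depends on $q$.

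The symmetry does not enter the diffusive law, but it governs how far we can prove it. The independence of $\varphi(q)$ consecutive phases extends the law to $h\le K^A$, around typical centers, whenever $\varphi(q)\ge1000A$. The constant $1000$ has not been optimized. Theorem~\ref{T2} does not cover the particular center $c=0$ or the small values of $q$ simulated in Ref.~\cite{HML}; in those cases the range proved here is that of Theorem~\ref{T1}. The limit $h\to\infty$ at fixed $K$, where stickiness near islands may matter, is not addressed.

\end{document}
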